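\documentclass[aps,pre,reprint,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Balanced Ensemble Method for the Smoluchowski Equation on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A geometrical algorithm is presented that generates $N$ Brownian trajectories on the sphere in an arbitrary smooth force field. The random steps of neighboring walkers are correlated so that their low-order moments cancel, while the law of each trajectory is left unchanged. For a smooth positive initial density and an observable with $s\ge3$ square-integrable derivatives, we prove that the plain ensemble average has error $O(h^2+N^{-(1+s)/2})$, where $h$ is the time step. The bound is uniform in time, any prescribed $s$ can be reached, and a step costs $O(N\log\log N)$ operations. Independent trajectories have sampling error of order $N^{-1/2}$ even when they are simulated exactly, and no ensemble of $N$ points can improve on the exponent $(1+s)/2$. For $h\le1/N$, histograms converge as $N^{-3/4}$. For a point source, we show that the best exponent that can hold uniformly in time is $1$, and we attain it.
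\end{abstract}

\maketitle

\section{Introduction}

A unit vector that tumbles at random is a common variable in soft-matter and biological physics. It can stand for the dipole moment of a molecule, the heading of a microswimmer, or the location of a protein on a vesicle. When a field acts on it, its distribution is rarely known in closed form, and it is often estimated from simulated trajectories.

Vald\'es G\'omez and Sevilla \cite{VS} gave an elementary method for this purpose, in which a step drawn in the tangent plane is rescaled and projected so that the walker moves along a geodesic. They described the method as weakly convergent and of first order, and tested it against known solutions. Their tables, based on up to $10^9$ samples, display two errors: a bias due to the time step $h$, and a sampling error that decays as the inverse square root of the sample size.

The bias is now well understood. First-order bounds for geodesic schemes were proved in \cite{Bharath}, and second-order schemes on manifolds are available, both at finite times \cite{Bronasco} and for the stationary state \cite{LV,Mace}. The bias can even be removed, for free diffusion on the sphere \cite{Mijatovic} and for general elliptic diffusions in Euclidean space \cite{Blanchet}. None of this changes the sampling error $N^{-1/2}$ of $N$ independent trajectories.

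To reduce that error the trajectories must be made dependent, as in antithetic sampling \cite{HM} and in coupled Langevin samplers \cite{NP,Farell}. The closest earlier methods sort the walkers at every step and move them with a quasi-random point set \cite{MC,LLT}. Proven mean square errors for such methods include $O(N^{-3/2})$ in one dimension \cite{LLT}, $o(N^{-1})$ in any dimension \cite{GC}, and $O(N^{-5/4})$ for a class of two-dimensional chains \cite{ELL}; see \cite{HO} for a recent account. They have lately been analyzed for parabolic equations on manifolds \cite{He} and for Metropolis chains over a fixed horizon \cite{Du}. Quasi-Monte Carlo rules can also be applied to whole paths \cite{OPH}, with bounds uniform in the discretization when the diffusion matrix is constant \cite{ODY}. Rules of arbitrarily high order exist \cite{Dick}, but their general error bounds depend on the dimension of the integral, which here grows with the number of steps. Cubature with recombination \cite{LL} reaches high order with weighted deterministic particles, which are no longer sample trajectories. We know of no earlier method that keeps the law of each trajectory and has a proven sampling error of arbitrarily high order, uniformly in the time step and in the elapsed time.

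We measure lengths in units of the radius $r$ and times in units of $r^2/D$, where $D$ is the diffusion constant. The probability density per unit area then obeys the Smoluchowski equation
\begin{equation}\label{smol}
\partial_tp=L^*p=\Delta p-\operatorname{div}(\bm A\,p),\qquad L=\Delta+\bm A\cdot\nabla,
\end{equation}
where $\Delta$ is the Laplace--Beltrami operator of $\Sp$. The drift $\bm A$ is any $C^\infty$ tangent field. A potential $U$ gives $\bm A=-\nabla U/k_BT$, but detailed balance is not required. Except in section \ref{point}, the initial density $p_0$ is $C^\infty$ and strictly positive. This covers the quenches from the uniform state studied in \cite{VS}.

In this work we construct an ensemble of geodesic walks whose bias is of second order and whose sampling error has the optimal order for any prescribed smoothness of the observable. The physical idea comes from hyperuniform systems. Noise that conserves the center of mass \cite{HL} or higher multipole moments \cite{Maire} suppresses density fluctuations at long wavelengths, and so does the matching of local moments in static point patterns \cite{GJT,LK}. We show that such constraints can be imposed, to any order, without altering the motion of any single walker. The algorithm uses only values of $\bm A$ and needs no information about the solution of \eqref{smol}.

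Section \ref{method} describes the algorithm. Section \ref{results} states the error bounds and derives their consequences, and section \ref{summary} contains our concluding remarks. The proofs of the bounds occupy appendices \ref{single}, \ref{newton} and \ref{fluct}.

\section{The numerical method}\label{method}

\emph{One walker.} Let $\Pi[\bm x]=\bm x/|\bm x|$. Half a step of drift is made with the projected midpoint rule
\begin{equation}\label{drift}
\Phi(\bm x)=\Pi\Bigl[\bm x+\tfrac h2\bm A\bigl(\Pi[\bm x+\tfrac h4\bm A(\bm x)]\bigr)\Bigr].
\end{equation}
Given an orthonormal tangent frame $\bm\xi_1,\bm\xi_2$ at $\bm x$ and a vector $w\in\mathbb R^2$, the rescaling and projection of \cite{VS} produce the geodesic step
\begin{equation}
\mathcal E(\bm x,w)=\Pi\Bigl[\bm x+\frac{\tan|w|}{|w|}(w_1\bm\xi_1+w_2\bm\xi_2)\Bigr].
\end{equation}
We generate $w$ from a pair of angles $\vartheta=(\Psi,\chi)$, uniform on the torus $\mathbb T^2$:
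\begin{subequations}\label{noise}
\begin{align}
w(\vartheta)&=2\sqrt{h-h^2/3}\;R(\chi)\,(\cos\Psi,\sin\Psi),\\
R(\chi)&=\sqrt{1-\beta}+\sqrt{2\beta}\cos\chi,\quad \beta=\tfrac{4-\sqrt2}{7}.
\end{align}
\end{subequations}
Then $\E R^2=1$ and $\E R^4=1+4\beta-\frac72\beta^2=2$, as for a planar Gaussian. The term $h^2/3$ corrects for curvature. We take $h\le1/16$, so that $|w|\le4\sqrt h\le1$. One time step is
\begin{equation}\label{step}
\bm Y=\Phi(\bm X_n),\quad \bm Z=\mathcal E(\bm Y,w(\vartheta)),\quad \bm X_{n+1}=\Phi(\bm Z).
\end{equation}
Its law does not depend on the frame. It is important below that $w$ is a trigonometric polynomial in $\vartheta$.

\emph{Cells.} Fix an integer $q\ge1$, the order of the method, and a power of two $J\ge4$. Appendix \ref{newton} shows how large $J$ must be; this depends on $q$ only. Central projection of a cube divides $\Sp$ into six faces, with boundary points assigned by any fixed rule. Each face has a smooth chart $\Gamma(y)$, $y\in[0,1]^2$, and we use on it the frame obtained by orthonormalizing the coordinate vectors.

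A cell of level $j$ is a dyadic square $Q$ of side $a=2^{-j}$ in one of these charts. Let $N_Q$ be the number of the $N$ positions $\bm Y^i$ that lie in it, and divide it into $J^2$ equal subsquares. We call $Q$ \emph{good} if $N_Q\ge J^3$ and each subsquare holds at least $N_Q/(2J^2)$ walkers.

We start from the cells of level $j_0=\lfloor\frac14\log_2N\rfloor$, called roots. A good cell of level below $j_1=\lfloor\frac12\log_2N\rfloor$ is replaced by its four children whenever all four are good. The cells that remain at the end are called leaves. They cover the sphere, and a leaf is good unless it is a root that was not good to begin with.

\emph{Groups.} In a good leaf, we list the walkers subsquare by subsquare and deal them cyclically into $\lfloor N_Q/J^3\rfloor$ groups. Every such group has between $J^3$ and $M=2J^3$ members. In a leaf that is not good, each walker forms a group by itself and is given the angles $\vartheta_i=0$.

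\emph{Balance.} Let $\mathcal V$ be the real span of the functions
\begin{equation}
\hat y_1^{\alpha_1}\hat y_2^{\alpha_2}\cos(k\cdot\vartheta),\qquad
\hat y_1^{\alpha_1}\hat y_2^{\alpha_2}\sin(k\cdot\vartheta),
\end{equation}
with $\alpha_1+\alpha_2\le q$, $k\in\mathbb Z^2$ and $0<\max(|k_1|,|k_2|)\le q$. Let $\bm F$ be the vector formed by an orthonormal basis of $\mathcal V$ for the uniform probability on $[0,1]^2\times\mathbb T^2$. For a group of $m$ walkers in a good leaf, let $\hat y_i$ be their coordinates after the leaf is rescaled to the unit square. We choose angles $\vartheta_i$ such that
\begin{equation}\label{balance}
\Bigl|\frac1m\sum_{i=1}^m\bm F(\hat y_i,\vartheta_i)\Bigr|\le N^{-q/2}.
\end{equation}
Appendix \ref{newton} gives an explicit starting point from which Newton's method always reaches \eqref{balance} in $O(\log\log N)$ iterations.

\emph{Update.} For each group we draw one independent uniform shift $\Theta\in\mathbb T^2$. Walker $i$ of the group completes the step \eqref{step} with the angles $\vartheta_i+\Theta$. Cells and groups are rebuilt at every step.

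The common shift is the device of Cranley and Patterson \cite{CP}, and it has two effects. First, given the history of the whole ensemble, each $\vartheta_i+\Theta$ is uniform. Hence \emph{every trajectory has exactly the law of the Markov chain} \eqref{step}. Second, shifts preserve $\mathcal V$ and its norm, so the balance survives. For all $u\in\mathcal V$ and all $\Theta$,
\begin{equation}\label{shifted}
\Bigl|\sum_{i=1}^mu(\hat y_i,\vartheta_i+\Theta)\Bigr|\le MN^{-q/2}\sup|u|.
\end{equation}

All the counts can be read from a grid of at most $6J^2N$ squares, and the groups have bounded size. A step therefore takes $O(N\log\log N)$ operations, if arithmetic, elementary functions, uniform draws and evaluations of $\bm A$ have unit cost.

\emph{Preparation.} To produce the initial positions, we draw $N$ independent uniform points and run the algorithm with $\bm A=0$ for $\lceil2q\ln N/h\rceil$ steps. We then apply a fixed smooth diffeomorphism $\Omega$ that carries the uniform density to $p_0$. Such a map always exists \cite{Moser}, and for a quench from the uniform state it is the identity. Section \ref{stat} describes what happens if the preparation is omitted.

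\section{Results}\label{results}

Let $p_n$ be the density of one walker after $n$ steps, and write
\begin{equation}
\mu_n(f)=\frac1N\sum_{i=1}^Nf(\bm X_n^i),\qquad \eps^2=\frac1N+h.
\end{equation}
Let $f_l$ be the component of $f$ in the spherical harmonics of degree $l$, and let $\lambda_l=l(l+1)$. With $\|\cdot\|$ the norm of $L^2(\Sp)$, the Sobolev norms are $\|f\|_s^2=\sum_{l\ge0}(1+\lambda_l)^s\|f_l\|^2$. The same sum without the term $l=0$ is denoted by $|f|_s^2$. The positive constants $C$, $c$, $\gamma$ and $h_0$ may depend on $q$, $\bm A$, $p_0$ and $\Omega$. They never depend on $N$, $h$, $n$ or $f$.

Our main result is the following. \emph{For every $q\ge1$ there are $C$ and $h_0$ such that, for all $h\le h_0$, $N\ge3$, $n\ge0$ and $f\in L^2(\Sp)$,}
\begin{subequations}\label{main}
\begin{gather}
\sup_{\bm x}|p_n(\bm x)-p(\bm x,nh)|\le Ch^2,\label{bias}\\
\Var\mu_n(f)\le\frac CN\sum_{l\ge1}\min\{1,\eps^2\lambda_l\}^q\,\|f_l\|^2.\label{var}
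\end{gather}
\end{subequations}
Inequality \eqref{bias} is proved in appendix \ref{single}, and \eqref{var} in appendix \ref{fluct}. We also show there that any square-integrable function $W$ of a finite trajectory satisfies
\begin{equation}\label{paths}
\Var\Bigl[\frac1N\sum_iW(\bm X^i)\Bigr]\le\frac MN\Var W(\bm X^1).
\end{equation}
Quantities that depend on the whole path thus keep at least the usual Monte Carlo rate.

\subsection{Free diffusion}

Let $\bm A=0$ and let $p_0$ be uniform. Each walker is then uniformly distributed at all times. For a normalized spherical harmonic $Y_l^m$ with $l\ge1$, the structure factor $4\pi N\,\E|\mu_n(Y_l^m)|^2$ equals $1$ for independent walkers. For $h\le1/N$, inequality \eqref{var} gives
\begin{equation}
4\pi N\,\E|\mu_n(Y_l^m)|^2\le C\min\{1,l^2/N\}^q.
\end{equation}
The gas is hyperuniform with exponent at least $2q$, although an observer who follows one particle sees only a free isotropic random walk.

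Histograms improve as well. Let $f$ be the indicator of a cap or of a band of latitudes. It has a Lipschitz approximation $\tilde f$, with values in $[0,1]$ and slope at most $1/\eps$, that differs from it on an area $O(\eps)$. The sum in \eqref{var} is at most $2\|f-\tilde f\|^2+2\eps^2\|\nabla\tilde f\|^2\le C\eps$. Therefore
\begin{equation}\label{hist}
\sqrt{\Var\mu_n(f)}\le CN^{-3/4}\qquad(h\le1/N).
\end{equation}
This order is optimal. By Beck's theorem \cite{Beck}, any $N$ points on $\Sp$ deviate from the uniform distribution by at least $cN^{-3/4}$ in root mean square over all caps. The derivation of \eqref{hist} also applies when $\bm A\neq0$.

\subsection{Time evolution in an external field}

Let $\langle f\rangle_t=\int f\,p(\cdot,t)$ and define the total error
\begin{equation}
e_n(f)=\bigl(\E|\mu_n(f)-\langle f\rangle_{nh}|^2\bigr)^{1/2}.
\end{equation}
For real $0\le s\le q$ we have $\min\{1,x\}^q\le x^s$. Hence \eqref{main} yields
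\begin{equation}
\sup_{n}e_n(f)\le C\bigl(h^2+N^{-1/2}\eps^s\bigr)\|f\|_s.
\end{equation}
By Young's inequality, $N^{-1/2}h^{s/2}\le N^{-(1+s)/2}+h^{(1+s)/2}$. It follows that, if $s\ge3$ or if $h\le1/N$,
\begin{equation}\label{total}
\sup_{n}e_n(f)\le C\bigl(h^2+N^{-(1+s)/2}\bigr)\|f\|_s.
\end{equation}
One run serves all observables and all $s\le q$, since the algorithm does not use $f$.

The exponent of $N$ cannot be improved by any ensemble of $N$ random points, even with unequal weights. This is the classical lower bound of Bakhvalov (see \cite{Novak}), whose proof we recall. Choose $2N$ disjoint caps of radius $cN^{-1/2}$, and in each a rescaled copy $\varphi_k\ge0$ of a fixed smooth bump of height one. Since $p$ is bounded below (appendix \ref{single}), $\langle\varphi_k\rangle_t\ge c/N$. Every sum $f=\sum_k\pm\varphi_k$ has $\|f\|_s\le CN^{s/2}$, by scaling for integer $s$ and by interpolation otherwise. At least $N$ caps are empty, so the squared error averaged over independent signs is
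\[
\sum_k\E|\mu_n(\varphi_k)-\langle\varphi_k\rangle_t|^2\ge c/N .
\]
Some choice of signs thus has error at least $cN^{-(1+s)/2}\|f\|_s$.

To reach an error $O(\eta)$ at a fixed time with $3\le s\le q$, it suffices to take $h\sim\eta^{1/2}$ and $N\sim\eta^{-2/(1+s)}$. Including the preparation, and up to logarithmic factors, the number of operations is
\begin{equation}
O\bigl(\eta^{-1/2-2/(1+s)}\bigr).
\end{equation}
The exponent is $1$ for $s=3$, and it approaches $1/2$ for smooth observables such as the order parameters $P_l(\cos\theta)$. For independent trajectories it is $3$ with a first-order scheme and $5/2$ with a second-order scheme. It is $2$ with exact samples, and at best $2$ with standard multilevel Monte Carlo \cite{Giles}.

\subsection{Stationary states}\label{stat}

The solution of \eqref{smol} converges exponentially to a stationary density $p_{\rm st}$, which is proportional to $e^{-U/k_BT}$ for a potential force. Thus \eqref{total} also bounds the error with respect to stationary averages, once a term $Ce^{-\gamma nh}\|f\|$ is added.

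For this purpose the preparation is unnecessary. If the initial positions are independent with density $p_0$, appendix \ref{fluct} shows that \eqref{var} holds with the additional term
\begin{equation}\label{transient}
CN^{-1}e^{-2\gamma nh}|f|_0^2 .
\end{equation}
The dynamics removes the initial sampling noise, and \eqref{var} is recovered after a time of order $\ln N$.

\subsection{Diffusion from a point source}\label{point}

Suppose now that all walkers start at one point. In this case we use a simpler grouping. On each face we order the positions $\bm Y^i$ along the Hilbert curve, as in \cite{GC}, and pair consecutive walkers. The members of a pair receive the angles $(\Psi,\chi)$ and $(\Psi+\pi,\chi)$, drawn independently for different pairs. At most six walkers are left over, and they move independently. Appendices \ref{single} and \ref{fluct} show that, for any smooth $\bm A$ and all $n$,
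\begin{subequations}
\begin{align}
|\E\mu_n(f)-\langle f\rangle_{nh}|&\le Ch^2|f|_8,\label{pointbias}\\
\Var\mu_n(f)&\le CN^{-1}\eps^2|f|_4^2.\label{pointvar}
\end{align}
\end{subequations}
For $h\le1/N$ the total error is $O(1/N)$.

No coupling of the walkers can have a larger exponent uniformly in time and in small $h$, even for $C^\infty$ observables. For $f\ge0$, dropping the nonnegative cross terms in $\E[\sum_if(\bm X_n^i)]^2$ gives
\begin{equation}\label{rare}
N^2\Var\mu_n(f)\ge N\,\E f(\bm X_n^1)^2-\bigl[N\,\E f(\bm X_n^1)\bigr]^2.
\end{equation}
Consider free diffusion from the north pole. Varadhan's formula \cite{Varadhan,Hsu} states that $4t\ln p(\bm x,t)\to-\theta^2$ uniformly as $t\to0$, where $\theta$ is the polar angle of $\bm x$. Given $\delta>0$, put $\theta_1^2=(1+3\delta/2)/(1+\delta)$. Fix a smooth $f$ with values in $[0,1]$ that vanishes for $\theta\le1$ and equals $1$ for $\theta\ge\theta_1$. At the time $t=1/[4(1+\delta)\ln N]$,
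\[
N\langle f^2\rangle_t\ge N^{-3\delta/2+o(1)},\qquad N\langle f\rangle_t\le N^{-\delta+o(1)}.
\]
By \eqref{pointbias}, the expectations in \eqref{rare} tend to $\langle f^2\rangle_t$ and $\langle f\rangle_t$ as $h=t/n\to0$. For all large $N$, and then all large $n$, we conclude that $\sqrt{\Var\mu_n(f)}\ge N^{-1-\delta}$. The hypothesis on $p_0$ therefore cannot simply be dropped from \eqref{total}.

\section{Summary and concluding remarks}\label{summary}

We have given a geodesic algorithm for the Smoluchowski equation on the sphere with second-order bias and with a sampling error of optimal order in the number of trajectories. Both bounds are uniform in time and hold out of equilibrium. The second order in $h$ matches that of earlier integrators. The new element is the rate $N^{-(1+s)/2}$ for every prescribed $s$, obtained with equal weights, with the law of each trajectory intact, and at nearly linear cost per step.

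The results are analytical, and no simulations are reported. We have not optimized the constants. The group size allowed by appendix \ref{newton} may be very large, and $C$ involves the relaxation time, which is long in the presence of high barriers. The ensemble size at which a given order becomes useful in practice is therefore not determined here. Since the walkers are dependent, error bars must come from independent repetitions of the whole ensemble.

For a point source, the obstruction in section \ref{point} occurs at times of order $1/\ln N$. Whether higher orders can be reached at a fixed positive time, uniformly in $h$, is left open.

\appendix

\section{Estimates for a single walker}\label{single}

Write $Tg=g\circ\Phi$ and $Sg(\bm x)=\E\,g(\mathcal E(\bm x,w))$. The transition operator of \eqref{step} is $K=TST$, and $p_n=(K^*)^np_0$. In this appendix $s$ is an integer of either sign. Constants may depend on $s$, of which only finitely many values are used. Since $|g|_s=\min_{b\in\mathbb R}\|g-b\|_s$, a bound in $\|\cdot\|_s$ for an operator that fixes constants also holds in $|\cdot|_s$.

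We use the following standard facts about \eqref{smol}. The semigroup $e^{tL}$ is bounded on each Sobolev space for $t\le1$, and it has a smooth, strictly positive kernel for $t>0$. Doeblin's argument and this smoothing give a smooth $p_{\rm st}>0$ and
\begin{equation}\label{semigroup}
|e^{tL}g|_s\le Ce^{-\gamma_0t}|g|_s
\end{equation}
for some $\gamma_0>0$. By duality, $p(\cdot,t)-p_{\rm st}$ decays exponentially in every Sobolev norm. Moreover $p_0\ge cp_{\rm st}$ implies $p(\cdot,t)\ge cp_{\rm st}$ for all $t$.

\emph{The random step.} By the addition theorem, $S$ multiplies the harmonics of degree $l$ by
\[
\omega_l=\E P_l(1-2\sigma),\qquad\sigma=\sin^2(|w|/2)\le\tfrac12,
\]
where $P_l$ is the Legendre polynomial. From \eqref{noise}, $\E\sigma=h-h^2+O(h^3)$ and $\E\sigma^2=2h^2+O(h^3)$. On $[-1,1]$ one has $|P_l^{(k)}|\le P_l^{(k)}(1)\le\lambda_l^k/(2^kk!)$. Hence the expansion
\begin{equation}\label{legendre}
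P_l(1-2\sigma)=1-\lambda_l\sigma+\tfrac14\lambda_l(\lambda_l-2)\sigma^2-\cdots,
\end{equation}
stopped before the term $\sigma^k$, has remainder at most $(\lambda_l\sigma)^k/(k!)^2$. Averaging gives, uniformly in $l$,
\begin{equation}\label{omega}
\omega_l=1-h\lambda_l+\tfrac12h^2\lambda_l^2+O(h^3\lambda_l^3),
\end{equation}
together with the shorter expansions with remainders $O(h\lambda_l)$ and $O(h^2\lambda_l^2)$.

If $\lambda_l\sigma\le1$, then \eqref{legendre} gives $|P_l(1-2\sigma)|\le1-\frac34\lambda_l\sigma$. If $\lambda_l\sigma>1$, then $l^2\sin^2|w|\ge\lambda_l\sigma>1$. Bernstein's inequality $|P_l(\cos\rho)|\le(2/(\pi l\sin\rho))^{1/2}$, which is Theorem 7.3.3 of \cite{Szego}, then gives $|P_l(1-2\sigma)|<4/5$. Thus $1-|\omega_l|\ge\frac15\E\min\{1,\lambda_l\sigma\}$. Using $\sigma\ge chR^2$ and $\lambda_l\ge2$, we obtain for $l\ge1$ and small $h$
\begin{equation}\label{gap}
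1-\omega_l^2\ge c\min\{1,h\lambda_l\},\qquad|\omega_l|\le1-h/4.
\end{equation}

\emph{The drift step.} The map $\Phi$ is smooth in $(h,\bm x)$ and is the identity at $h=0$, so it is a diffeomorphism for small $h$. As functions of $h$, both $v=Tg$ and $v=T^*g$ solve equations $\partial_hv=B_hv$, where $B_h$ is a first-order differential operator with smooth real coefficients. These are a transport equation and a continuity equation, respectively.

For $s\ge0$, the operator $B_h+B_h^*$ has order zero and the commutator $[(1-\Delta)^s,B_h]$ has order at most $2s$. Therefore $|\partial_h\|v\|_s^2|\le C\|v\|_s^2$. Gronwall's lemma, and duality for $s<0$, give
\begin{equation}\label{Tbound}
\|Tg\|_s\le(1+Ch)\|g\|_s .
\end{equation}

\emph{Local error.} Equation \eqref{drift} is the midpoint rule for the field $\bm A\circ\Pi$, whose flow preserves $\Sp$, followed by $\Pi$. It thus agrees through order $h^2$ with the flow of $\bm A$ over a time $h/2$. With $B=\bm A\cdot\nabla$, Taylor's formula gives $T=1+hB/2+h^2B^2/8+\cdots$. The remainder before the term $h^k$ is at most $Ch^k\|g\|_{s+k}$ in $\|\cdot\|_s$, because $\partial_h^k(Tg)$ is a differential operator of order $k$ applied to $Tg$.

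Multiplying this expansion with \eqref{omega}, we find $TST=1+hL+h^2L^2/2$ up to a remainder of order $h^3$ that loses six derivatives. The same expansion holds for $e^{hL}$. Both operators fix constants, so
\begin{equation}\label{local}
\|(K-e^{hL})g\|_s\le Ch^3|g|_{s+6}.
\end{equation}

\emph{Decay uniform in $h$.} We now show that, for small $h$,
\begin{equation}\label{decay}
|K^ng|_s\le Ce^{-\gamma nh}|g|_s ,
\end{equation}
by a two-norm argument of the kind used for transfer operators \cite{KL}. Fix $b>0$. By \eqref{gap}, if $h$ is small then $\omega_l^2\le1-bh$ for all $l$ outside a finite set that depends only on $b$. Hence $|Sg|_s^2\le(1-bh)|g|_s^2+C_bh|g|_{s-6}^2$. We choose $b$ large enough to absorb the factors coming from \eqref{Tbound}, and obtain
\begin{equation}\label{LY}
|Kg|_s^2\le(1-h)|g|_s^2+Ch|g|_{s-6}^2 .
\end{equation}
Next, we insert \eqref{local} in the identity
\begin{equation}\label{telescope}
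K^k-e^{khL}=\sum_{j<k}K^{k-1-j}(K-e^{hL})e^{jhL}.
\end{equation}
For any $t_*\ge1$ and $kh\le t_*+1$, this gives, with \eqref{semigroup} and \eqref{Tbound},
\[
|K^kg|_{s-6}\le\bigl(Ce^{-\gamma_0kh}+C(t_*)h^2\bigr)|g|_s .
\]
Iterating \eqref{LY} for $n_*=\lceil t_*/h\rceil$ steps then yields
\[
|K^{n_*}g|_s^2\le\bigl(Ct_*e^{-\min\{1,2\gamma_0\}t_*}+C(t_*)h^4\bigr)|g|_s^2 .
\]
The bracket is at most $1/4$ if we take first $t_*$ large and then $h$ small. The powers $K^k$ with $k\le n_*$ are uniformly bounded by \eqref{Tbound}, and \eqref{decay} follows.

\emph{The bias.} We write
\[
p_n-p(\cdot,nh)=\sum_{j<n}(K^*)^{n-1-j}(K^*-e^{hL^*})\,p(\cdot,jh).
\]
Each function $(K^*-e^{hL^*})p(\cdot,jh)$ has zero integral. By the dual of \eqref{local}, its norm $\|\cdot\|_3$ is at most $Ch^3\|p(\cdot,jh)\|_9\le Ch^3$. The dual of \eqref{decay} with $s=-3$ bounds the sum by a geometric series, so $\|p_n-p(\cdot,nh)\|_3\le Ch^2$. In two dimensions $\|\cdot\|_3$ dominates the $C^1$ norm, which proves \eqref{bias}.

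It also follows that, for small $h$, the densities $p_n$ of $\bm X_n$ and $T^*p_n$ of $\bm Y$ are bounded above, bounded away from zero, and Lipschitz, uniformly in $n$ and $h$.

Finally, $K$ is a contraction in the supremum norm, and this norm is dominated by $\|\cdot\|_2$. Equations \eqref{telescope}, \eqref{local} and \eqref{semigroup} give $\sup|K^nf-e^{nhL}f|\le Ch^2|f|_8$, which is \eqref{pointbias}.

\section{Solution of the balance equations}\label{newton}

We correct an approximate equal-weight rule by solving a small nonlinear system, in the spirit of \cite{SZ}. All constants in this appendix depend on $q$ only.

Consider a group of $m$ walkers in a good leaf, and let $m_k$ of them lie in the $k$th subsquare. Since the walkers were dealt cyclically into at most $N_Q/J^3$ groups, $m_k\ge J/2-1\ge J/4$. Together with $m\le2J^3$, this gives
\begin{equation}\label{share}
m_k/m\ge1/(8J^2).
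\end{equation}
Within each subsquare, we assign to the members of the group starting angles $\vartheta_i^0$ that run cyclically through the $(2q+1)^2$ points of the grid $\frac{2\pi}{2q+1}\mathbb Z^2$ in $\mathbb T^2$.

Let $u(\hat y,\vartheta)$ be a trigonometric polynomial of degree at most $2q$ in each angle, bounded by $C$ and $C$-Lipschitz in $\hat y$. Let $\bar u(\hat y)$ be its angular mean, and let $o_k$ be the center of the $k$th subsquare. Then
\begin{equation}\label{riemann}
\frac1m\sum_iu(\hat y_i,\vartheta_i^0)=\sum_k\frac{m_k}m\,\bar u(o_k)+O(1/J).
\end{equation}
Indeed, moving each $\hat y_i$ to its center costs $O(1/J)$. A complete cycle through the grid reproduces $\bar u$ exactly. The incomplete cycles contain at most $(2q+1)^2J^2$ of the $m\ge J^3$ walkers.

For $z\in\mathbb R^{\dim\mathcal V}$ define
\begin{align*}
\vartheta_i(z)&=\vartheta_i^0+\nabla_\vartheta(z\cdot\bm F)(\hat y_i,\vartheta_i^0),\\
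G(z)&=\frac1m\sum_i\bm F(\hat y_i,\vartheta_i(z)).
\end{align*}
The second derivative of $G$ is bounded everywhere by a constant $C_2$. Since $\bm F$ has zero angular mean, \eqref{riemann} gives $|G(0)|\le C/J$.

The matrix $G'(0)$ is symmetric. For a unit vector $z$, the number $z\cdot G'(0)z$ is the left side of \eqref{riemann} with $u=|\nabla_\vartheta(z\cdot\bm F)|^2\ge0$. The function $z\cdot\bm F$ has norm one and contains only nonzero angular frequencies, so $\int\bar u\,d\hat y\ge1$ by Parseval's identity. From \eqref{share},
\[
z\cdot G'(0)z\ge\frac1{8J^2}\sum_k\bar u(o_k)-\frac CJ\ge\frac18-\frac{C'}J .
\]
We fix $J$ so large that $\|G'(0)^{-1}\|\le16$ and $16^2C_2|G(0)|\le1/4$.

Kantorovich's argument now applies to the iteration $z_{j+1}=z_j-G'(z_j)^{-1}G(z_j)$ with $z_0=0$. Put $\alpha_j=\|G'(z_j)^{-1}\|$ and $\tau_j=C_2\alpha_j^2|G(z_j)|$. As long as $\tau_j\le1/4$, Taylor's formula gives
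\[
\alpha_{j+1}\le\frac{\alpha_j}{1-\tau_j},\qquad|G(z_{j+1})|\le\frac{\tau_j}2|G(z_j)|,
\]
and hence $\tau_{j+1}\le\tau_j^2$. Therefore $|G(z_{j+1})|\le4^{-2^j}|G(0)|$, and \eqref{balance} holds after $O(\log\log N)$ iterations.

\section{Fluctuations of the ensemble}\label{fluct}

\emph{Consequences of the bounded group size.} We regard the preparation as part of each trajectory, so that the walkers are independent at the very beginning.

To prove \eqref{paths}, let $W_k^i$ be the conditional expectation of $W(\bm X^i)$ given the history of the ensemble up to step $k$. It is a function of the history of walker $i$ alone. Given the past, the increments $W_{k+1}^i-W_k^i$ are centered, and they are independent between groups. The Cauchy--Schwarz inequality within each group gives
\begin{equation}\label{CS}
\E\Bigl[\sum_i(W_{k+1}^i-W_k^i)\Bigr]^2\le M\sum_i\E(W_{k+1}^i-W_k^i)^2 .
\end{equation}
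Summing over $k$ and adding the variance of the independent initial terms proves \eqref{paths}. Since $p_n$ is bounded, we have in particular
\begin{equation}\label{L2}
\Var\mu_n(f)\le CN^{-1}|f|_0^2 .
\end{equation}

Exponential bounds follow from H\"older's inequality, as for other partly dependent variables \cite{Janson}. For bounded $\varphi\ge0$, its use within each group gives
\[
\E\Bigl[\prod_i\varphi(\bm X_{k+1}^i)^{1/M}\Bigm|\text{past}\Bigr]\le\prod_i\bigl[K\varphi(\bm X_k^i)\bigr]^{1/M}.
\]
We iterate this back to the independent start and apply Jensen's inequality there. The result is $\E\prod_i\varphi(\bm Y^i)^{1/M}\le[\E\varphi(\bm Y^1)]^{N/M}$ at every step.

Let $N_V$ be the number of the $\bm Y^i$ in a fixed set $V$, and let $\bar N_V$ be its mean. The choice $\varphi=\exp(\tau\mathbf 1_V)$, with $\tau$ real, gives $\E e^{\tau N_V/M}\le\exp[(e^\tau-1)\bar N_V/M]$. The usual Chernoff bound then reads
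\begin{equation}\label{chernoff}
\Pr\{|N_V-\bar N_V|>\bar N_V/5\}\le2e^{-\bar N_V/(75M)} .
\end{equation}

\emph{Size of the leaves.} If $N$ is bounded by a constant, then $\eps$ is bounded below and \eqref{var} follows from \eqref{L2}. We may therefore assume that $N$ is large.

For a cell $Q$ of side $a$ and level between $j_0$ and $j_1$, put $\nu=Na^2\ge1$. By appendix \ref{single}, $c\nu\le\bar N_Q\le C\nu$. Moreover, the density of $\bm Y$ in the chart varies over $Q$ by a factor of at most $1.1$, because $a\le2N^{-1/4}$.

Suppose that the counts of all subsquares of $Q$ are within one fifth of their means. Each is then at least $0.8\bar N_Q/(1.1J^2)$, while $0.8\bar N_Q\le N_Q\le1.2\bar N_Q$. So $Q$ is good as soon as $\nu$ exceeds a constant. By \eqref{chernoff}, the probability that $Q$ is not good is at most $Ce^{-c\nu}$.

If a cell of level below $j_1$ is a leaf, then it or one of its children is not good. At level $j_1$ we have $\nu<4$. In both cases $\Pr\{Q\text{ is a leaf}\}\le Ce^{-c\nu}$. Since $\E N_Q^2\le\bar N_Q^2+M\bar N_Q$ by \eqref{paths}, the Cauchy--Schwarz inequality gives
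\begin{equation}\label{leaf}
\E\bigl[N_Q\mathbf 1_{\{Q\text{ is a leaf}\}}\bigr]\le C\nu e^{-c\nu}.
\end{equation}

\emph{Noise created in one step.} For smooth $g$ define
\begin{align*}
I(g)&=\sum_{i=1}^N\bigl[g(\bm Z^i)-Sg(\bm Y^i)\bigr],\\
\mathcal D_s(g)&=|g|_s^2-|Sg|_s^2=\sum_{l\ge1}(1-\omega_l^2)(1+\lambda_l)^s\|g_l\|^2 .
\end{align*}
The central estimate is that, at every step,
\begin{equation}\label{key}
\E I(g)^2\le CN\eps^{2q}\,\mathcal D_q(g).
\end{equation}
Since $I$ is linear, it suffices to prove this separately for the part of $g$ with $\eps^2\lambda_l>1$ and the part with $\eps^2\lambda_l\le1$.

For the first part we argue as in \eqref{CS}. The density of $\bm Y$ is bounded and $S$ preserves integrals, so
\[
\E I(g)^2\le CN\int\bigl[S(g^2)-(Sg)^2\bigr]=CN\mathcal D_0(g).
\]
On these frequencies $\mathcal D_0(g)\le\eps^{2q}\mathcal D_q(g)$, as required.

Now let $g$ contain only frequencies with $\eps^2\lambda_l\le1$. For a cell $Q$, let $\mathcal B_Q$ be the cap with the same center and with radius $\varrho=C_0(a+\sqrt h)$. The constant $C_0$ is chosen so that $\mathcal B_Q$ contains every step that starts in $Q$. Note that $\varrho\le C\sqrt\nu\,\eps$, and that $\varrho<1$ for large $N$ and small $h$. Put
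\[
b_Q=\max_{1\le k\le q+1}\ \sup_{\mathcal B_Q}|\nabla^kg| .
\]
For $y\in Q$ and $|w|\le4\sqrt h$ we can write
\begin{equation}\label{H}
g\bigl(\mathcal E(\Gamma(y),w)\bigr)-g(\Gamma(y))=w\cdot H(y,w),
\end{equation}
where $H$ is the average of the $w$-gradient of the left side over the segment from $0$ to $w$. The derivatives of $H$ of orders $0$ to $q$ are bounded by $Cb_Q$. Let $H_0$ be its Taylor polynomial of degree $q-1$ in $(y,w)$, at the center of $Q$ and $w=0$. Then $|H-H_0|\le C\varrho^qb_Q$.

By \eqref{noise}, the function $w(\vartheta)\cdot H_0(y,w(\vartheta))$ is a polynomial of degree below $q$ in $\hat y$, and a trigonometric polynomial of degree at most $q$ in each angle. Subtracting its angular mean leaves a function $u\in\mathcal V$ with $\sup|u|\le C\sqrt h\,b_Q$. Subtracting the angular mean from \eqref{H}, we find for each walker in $Q$
\[
g(\bm Z^i)-Sg(\bm Y^i)=u(\hat y_i,\vartheta_i+\Theta)+O(\sqrt h\,\varrho^qb_Q).
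\]
By \eqref{shifted}, a group in a good leaf thus contributes to $I(g)$ at most $C\sqrt h\,(N^{-q/2}+\varrho^q)b_Q$ in absolute value. A lone walker in a root that is not good contributes at most $C\sqrt h\,b_Q$, and for a root we have $\nu\ge\sqrt N\ge1/\eps$. In both cases the contribution is at most $C\sqrt h\,(\nu\eps)^qb_Q$.

Given the past, the contributions of the groups are independent and centered, and a leaf has at most $N_Q$ groups. With \eqref{leaf} we obtain
\begin{equation}\label{levels}
\E I(g)^2\le Ch\eps^{2q}\sum_{j=j_0}^{j_1}\nu^{2q+1}e^{-c\nu}\sum_{Q\text{ of level }j}b_Q^2 ,
\end{equation}
where $\nu=N4^{-j}$. The Sobolev inequality on the cap $2\mathcal B_Q$ of radius $2\varrho$ gives
\[
b_Q^2\le\frac C{\varrho^2}\sum_{k=1}^{q+1}\sum_{i=0}^2\varrho^{2i}\int_{2\mathcal B_Q}|\nabla^{k+i}g|^2 .
\]
A point lies in at most $C\varrho^2/a^2$ of these caps at a given level. The restriction on the frequencies gives $|g|_{q+1+i}\le C\eps^{-i}|g|_{q+1}$. Therefore
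\[
\sum_{Q\text{ of level }j}b_Q^2\le\frac{C\nu^2}{a^2}|g|_{q+1}^2=CN\nu\,|g|_{q+1}^2 .
\]
The values $\nu\ge1$ form a geometric progression of ratio $4$, so $\sum_j\nu^{2q+2}e^{-c\nu}\le C$. Hence \eqref{levels} is at most $CNh\eps^{2q}|g|_{q+1}^2$. Finally, $h\lambda_l\le\eps^2\lambda_l\le1$ on these frequencies, and \eqref{gap} gives $h|g|_{q+1}^2\le C\mathcal D_q(g)$. This proves \eqref{key}.

\emph{Summation over the steps.} Let $f$ be smooth, let $g_k=TK^kf$, and let $I_k$ denote $I$ at the step from $k$ to $k+1$. Then
\begin{equation}\label{mart}
\mu_n(f)=\mu_0(K^nf)+\frac1N\sum_{k=0}^{n-1}I_k(g_{n-1-k}),
\end{equation}
and the terms of the sum are martingale increments. Since $g_{k+1}=T^2Sg_k$, inequality \eqref{Tbound} gives $|Sg_k|_q^2\ge(1-Ch)|g_{k+1}|_q^2$. Equivalently,
\[
\mathcal D_q(g_k)\le|g_k|_q^2-|g_{k+1}|_q^2+Ch|g_{k+1}|_q^2 .
\]
We sum over $k$ and use \eqref{decay}, which gives $\sum_k\mathcal D_q(g_k)\le C|f|_q^2$. With \eqref{key} and \eqref{mart},
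\begin{equation}\label{recursion}
\Var\mu_n(f)\le\Var\mu_0(K^nf)+CN^{-1}\eps^{2q}|f|_q^2 .
\end{equation}

We apply \eqref{recursion} first to the preparation, where $K=S$ and the start is independent and uniform. By \eqref{gap}, after a time $2q\ln N$ the first term is at most $N^{-1-q}|f|_0^2$. Composition with $\Omega$ is bounded in $|\cdot|_q$, so the prepared ensemble satisfies $\Var\mu_0(f)\le CN^{-1}\eps^{2q}|f|_q^2$. We then apply \eqref{recursion} to the actual dynamics and use \eqref{decay} once more:
\begin{equation}\label{Hq}
\Var\mu_n(f)\le CN^{-1}\eps^{2q}|f|_q^2\qquad\text{for all }n.
\end{equation}
For $f\in L^2(\Sp)$, we use \eqref{Hq} on the part with $\eps^2\lambda_l\le1$, which is smooth, and \eqref{L2} on the rest. This proves \eqref{var}.

If the initial positions are instead independent with density $p_0$, the first term of \eqref{recursion} is at most $CN^{-1}|K^nf|_0^2$. By \eqref{decay} with $s=0$, this gives \eqref{transient}.

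\emph{Pairs.} It remains to prove \eqref{pointvar}. The Hilbert curve is H\"older continuous with exponent $1/2$, and different pairs on a face occupy non-overlapping parameter intervals. Hence $\sum_{\rm pairs}|y_i-y_{i'}|^2\le C$ for every configuration.

By \eqref{H}, a pair contributes to $I(g)$ the quantity $w\cdot[H(y_i,w)-H(y_{i'},-w)]$ minus its mean. The first two derivatives of $g$ are bounded by $C|g|_4$, so this contribution is at most $C\sqrt h\,(|y_i-y_{i'}|+\sqrt h)|g|_4$ in absolute value. Each unpaired walker contributes at most $C\sqrt h\,|g|_4$. By conditional independence,
\[
\E I(g)^2\le Ch(1+Nh)|g|_4^2=CNh\eps^2|g|_4^2 .
\]
In \eqref{mart} the first term is now deterministic, and $h\sum_k|g_k|_4^2\le C|f|_4^2$ by \eqref{decay}. Inequality \eqref{pointvar} follows.

\end{document}
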